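\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem*{theorema}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Homological growth rates for Kleinian groups]{Multifractal analysis of homological growth rates for all finitely generated Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension spectrum of homological growth rates for every finitely generated non-elementary Kleinian group, in every dimension and for every finite generating set. We show that the pressure function is analytic below its freezing point, and we find the order of the phase transition for geometrically finite groups. The proof replaces the Bowen-Series map by a free monoid of contractions on which word length is computed by a finite automaton.
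\end{abstract}
\maketitle

\section{Introduction}

By a Kleinian group we mean a discrete group of isometries of the Poincar\'e ball $(\mathbb B,d)$ of any dimension $N\ge2$. Let $G$ be a finitely generated non-elementary Kleinian group, and let $S$ be any finite symmetric generating set. An element $g\in G$ has a word length $|g|$ and a displacement $\|g\|=d(o,go)$, where $o$ is the origin. Put
\[\alpha_-=\liminf_{|g|\to\infty}\frac{\|g\|}{|g|}\quad\text{and}\quad\alpha_+=\limsup_{|g|\to\infty}\frac{\|g\|}{|g|}.\]
Then $\alpha_+<\infty$, and $\alpha_->0$ if and only if $G$ is convex cocompact. We study the ratio $\|g\|/|g|$, the {\it homological growth rate}, along geodesic rays.

A sequence $(g_i)$ in $G$ {\it tends conically} to a point $\xi\in\mathbb S=\partial\mathbb B$ if $g_io\to\xi$ within bounded distance of the ray $[o,\xi)$. Such points form the conical part $\Lambda_c$ of the limit set $\Lambda$. For $\alpha\ge0$ define the {\it level set}
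\[\mathscr H(\alpha)=\Big\{\xi\in\Lambda_c\colon \frac{\|g_i\|}{|g_i|}\to\alpha\text{ whenever $(g_i)$ tends conically to }\xi\Big\}\]
and the {\it spectrum} $b(\alpha)=\dim_{\rm H}\mathscr H(\alpha)$. If $G$ is Fuchsian and $S$ consists of the side-pairings of a fundamental domain with even corners, these are the level sets that Jaerisch and Takahasi \cite{JT} define by cutting sequences (Proposition~\ref{cutting}). As in \cite{JT}, the {\it pressure function} is
\[P(\beta)=\inf\Big\{t\in\mathbb R\colon\sum_{g\in G}e^{-\beta\|g\|-t|g|}<\infty\Big\},\]
its conjugate is $P^*(-\alpha)=\inf_\beta(\alpha\beta+P(\beta))$, and the {\it freezing point} is $\beta_+=\sup\{\beta\colon P(\beta)>-\alpha_-\beta\}$. Let $\delta$ be the Poincar\'e exponent of $G$, and let $-\alpha_G$ be the left derivative of the convex function $P$ at $\delta$.

\begin{theorema}
Let $G$ be a finitely generated non-elementary Kleinian group with a finite symmetric generating set $S$.
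\begin{itemize}
\item[(a)] We have $\alpha_-\le\alpha_G<\alpha_+$, and $\mathscr H(\alpha)\ne\emptyset$ exactly for $\alpha\in[\alpha_-,\alpha_+]$. On this interval $b$ is continuous, and
\[b(\alpha)=\frac{P^*(-\alpha)}{\alpha}\quad\text{for }\alpha\neq0.\]
On $(\alpha_G,\alpha_+)$ it is analytic and strictly decreasing, with $b(\alpha_G)=\delta$ and $\lim_{\alpha\nearrow\alpha_+}b'(\alpha)=-\infty$. If $G$ is convex cocompact, then $\alpha_-<\alpha_G$, the spectrum is analytic on $(\alpha_-,\alpha_+)$ and strictly increasing on $[\alpha_-,\alpha_G]$, and $\lim_{\alpha\searrow\alpha_-}b'(\alpha)=+\infty$. Otherwise $b=\delta$ on $[0,\alpha_G]$.
\item[(b)] On $(-\infty,\beta_+)$ the pressure is analytic and $P''>0$. If $G$ is convex cocompact, then $\beta_+=+\infty$. Otherwise $\beta_+=\delta$ and $P=0$ on $[\delta,+\infty)$.
\item[(c)] Let $G$ be geometrically finite with cusps of maximal rank $k$, and put $\kappa=2\delta-k>0$. As $s\searrow0$,
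\[P(\delta-s)\asymp\begin{cases}s^{1/\kappa}&\text{if }\kappa<1,\\ s/\log(1/s)&\text{if }\kappa=1,\\ s&\text{if }\kappa>1.\end{cases}\]
In particular, $P$ is $C^1$, or equivalently $\alpha_G=0$, if and only if $\kappa\le1$. For $m\ge2$, it is $C^m$ if and only if $m\kappa<1$.
\item[(d)] If $e^{-\delta T}\#\{g\colon\|g\|\le T\}\to0$ as $T\to\infty$, then $\alpha_G=0$ and $P$ is $C^1$. This applies to all geometrically infinite $G$ when $N=3$.
\end{itemize}
\end{theorema}

Kesseb\"ohmer and Stratmann \cite{KS} analyzed the spectrum for essentially free Kleinian groups, and the threshold $\kappa=1$ for differentiability goes back to them. Jaerisch and Takahasi \cite{JT} proved the dimension formula and the analyticity for Fuchsian groups, with $S$ given by an admissible fundamental domain, which in particular has even corners. Both papers use a Markov coding adapted to special generators. The Main Theorem contains that of \cite{JT}. It makes no assumption on the generators or the dimension, and (a) and (b) do not require geometric finiteness.

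For hyperbolic groups, Cantrell and Tanaka \cite{CT1,CT2} obtained a multifractal formula and regularity results for the Manhattan curves of metrics quasi-isometric to a word metric. Their methods cover convex cocompact groups, so the novelty here lies in the case $\alpha_-=0$. The recent $C^1$ results for relatively Anosov groups \cite{KOZ,RW} compare displacement functions with each other, and not with word length. For arbitrary generating sets, and for far more general actions, Ding and Yang \cite{DY} showed that elements with small ratio $\|g\|/|g|$ are exponentially rare, and that generic word geodesics return to contracting axes with positive frequency. Lemma~\ref{track} and Proposition~\ref{gap} are related to their results, which concern the case $\beta=0$.

We also settle three points concerning Fuchsian groups. First, the inflection point found in \cite{JT} for groups with cusps is conditional on $P$ being $C^2$. By (c), this happens exactly when $\delta<3/4$. Second, it is asked in \cite{JT} whether the spectrum is concave in the absence of cusps. In general it is not (Proposition~\ref{concave}). Third, one might divide $\|g\|$ by the number of sides crossed instead of by $|g|$. For cocompact groups the formula in (a) then holds if and only if the domain has even corners (Proposition~\ref{cutting}). We do not determine this other spectrum for general domains.

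\subsection*{Methods of proofs and structure of the paper}
In Section~2 we construct a free monoid $\Gamma\subset G$ of contractions such that $G=F\Gamma F$ for a finite set $F$. The construction adapts the nice sets of Rivera-Letelier \cite{Riv}. Free subsemigroups of large exponent were used earlier in \cite{BJ,Yang}.

Displacement is almost additive on $\Gamma$, but a word geodesic for $xy$ need not pass near $x$. In Section~3 we pass to a free submonoid $\Gamma_K$ on which it does. Its definition is suggested by Pliss times \cite{Pli} and by the good words of Climenhaga \cite{Cli}. A variant of Cannon's cone types \cite{Cannon} then turns word length into a Birkhoff sum over a countable Markov shift.

In Section~4 we prove a pressure gap, which shows that $\Gamma_K$ carries the full pressure. In Section~5 we apply the thermodynamic formalism of \cite{MU} and prove the Main Theorem. Appendix~A treats Fuchsian groups.

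\subsection*{Notation}
The constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $G$, $S$ and the parameters fixed at that point. We put $L_0=\max_{s\in S}\|s\|$ and
\[w(g)=w_{\beta,t}(g)=e^{-\beta\|g\|-t|g|},\qquad w(E)=\sum_{g\in E}w(g)\quad(E\subset G).\]
A {\it path} in $G$ is a path in the Cayley graph. For points of $\overline{\mathbb B}$ and for derivatives, $|\cdot|$ is the Euclidean norm.

\section{A free monoid of contractions}

After some normalizations in Section~\ref{s-norm}, we construct $\Gamma$ in Section~\ref{s-nice}. In Section~\ref{s-count} we show that the letters of a word can be counted piece by piece along a hyperbolic geodesic.

\subsection{Normalizations}\label{s-norm}
Moving the base point, or dividing $G$ by a finite normal subgroup, changes $\|g\|$ and $|g|$ by bounded amounts and does not affect the Main Theorem. Restricting to an invariant subspace, we may thus assume that $\Lambda$ lies in no proper subsphere. Then no $g\ne1$ fixes a non-empty open set $U\subset\Lambda$ pointwise. Indeed, such a $U$ would lie in a proper subsphere, and every finite subset of $\Lambda$ can be moved into $U$ by an element of $G$. By Baire's theorem some $\xi^+\in\Lambda$ has trivial stabilizer. Choose another point $\xi^-\in\Lambda$, and move the base point so that $\xi^-=-\xi^+$.

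Put $B^\pm(r)=\{x\in\overline{\mathbb B}\colon|x-\xi^\pm|<r\}$ and $r_g=1-|go|^2$. We have $e^{-\|g\|}\le r_g\le4e^{-\|g\|}$ and
\begin{equation}\label{der}
|g'(x)|=\frac{r_g}{|x-g^{-1}o|^2+(1-|x|^2)r_g}\ge\frac{r_g}4\qquad(x\in\overline{\mathbb B}).
\end{equation}
Let $\mathcal E$ be the set of $g\in G$ with $go\in B^+(10^{-3})$ and $g^{-1}o\in B^-(10^{-3})$. Then
\begin{equation}\label{contr}
r_g/4\le|g'|\le r_g<1/500\quad\text{on $B^+(1/2)$ for }g\in\mathcal E.
\end{equation}
The statements below have mirror images, obtained by inverting the group elements and exchanging the signs. We say $g$ {\it returns to} a pair of sets $(U^-,U^+)$ if $gU^-\cap U^-\neq\emptyset$ and $gU^+\cap U^+\ne\emptyset$.

\begin{lemma}\label{return}
There is $\rho\in(0,1/80)$ such that every $g\ne1$ which returns to $(B^-(40\rho),B^+(40\rho))$ lies in $\mathcal E\cup\mathcal E^{-1}$.
\end{lemma}
\begin{proof}
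Suppose $g_i$ are counterexamples with $\rho_i\to0$. Since $\xi^+$ has trivial stabilizer, we may assume that $g_i^{\pm1}o\to\eta^\pm\in\mathbb S$. Then $g_i\to\eta^+$ locally uniformly on $\overline{\mathbb B}\setminus\{\eta^-\}$. This forces $\{\xi^-,\xi^+\}=\{\eta^-,\eta^+\}$, so $g_i\in\mathcal E\cup\mathcal E^{-1}$ for large $i$.
\end{proof}

\subsection{Construction of the monoid}\label{s-nice}
Put $W^\pm=B^\pm(3\rho)$, and let $\mathcal F$ be the set of $g\in\mathcal E$ which return to $(W^-,W^+)$. A {\it cluster} is a finite family of sets $hW^+$, $h\in\mathcal F$, with connected intersection graph. We identify it with its union.

\begin{lemma}\label{cluster}
If $g$ maximizes $r_g$ among the members $gW^+$ of a cluster, then the cluster has diameter at most $7\rho r_g$.
\end{lemma}
\begin{proof}
We use induction on the number of members. By \eqref{contr}, $gW^+$ has diameter at most $6\rho r_g$. Removing it leaves clusters which meet $gW^+$. Let $Z$ be one of them, with maximizing element $h$, so that ${\rm diam}\,Z\le7\rho r_h$. There are $x,x'\in W^+$ with $|gx-hx'|\le7\rho r_g$. By \eqref{der}, the element $u=g^{-1}h$ satisfies $|x-ux'|\le28\rho$. Moreover, $u$ maps $h^{-1}\xi^-$ to $g^{-1}\xi^-$, and both points lie in $B^-(4\rho)$. Hence $u\in\mathcal E\cup\mathcal E^{-1}$. The chain rule gives
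\[\frac{r_h}{4r_g}\le|u'(x')|\le\frac{4r_h}{r_g}\le4.\]
By \eqref{contr}, the upper bound excludes $u\in\mathcal E^{-1}$, and then the lower bound gives $r_h\le r_g/125$. So ${\rm diam}\,Z\le\rho r_g/2$, which completes the induction.
\end{proof}

Let $V^+$ be the union of $B^+(\rho)$ and all clusters which meet $B^+(\rho)$. Then $V^+\subset B^+(2\rho)$, and if $g\in\mathcal F$ and $gW^+$ meets $V^+$, then $gW^+\subset V^+$. Define $V^-$ in the same way from the sets $g^{-1}W^-$, and put
\[\Gamma=\{1\}\cup\{g\in G\colon gW^+\subset V^+\text{ and }g^{-1}W^-\subset V^-\}.\]
This is a monoid. Let $A$ be the set of its irreducible elements, called {\it letters}.

\begin{prop}\label{monoid}
The following hold.
\begin{itemize}
\item[(a)] If $g$ returns to $(V^-,V^+)$, then $g\in\Gamma\cup\Gamma^{-1}$.
\item[(b)] The sets $aV^+$, $a\in A$, are pairwise disjoint, and $A$ generates $\Gamma$ freely.
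\item[(c)] We have $\Gamma\setminus\{1\}\subset\mathcal E$. If $n(y)$ denotes the number of letters of $y$, then for $x,y\in\Gamma\setminus\{1\}$,
\begin{equation}\label{add}
\|xy\|\ge\|x\|+\|y\|-5\ge\max\{\|x\|,\|y\|\}+1,\qquad\|y\|\ge n(y).
\end{equation}
\item[(d)] There is a finite set $F$ with $G=F\Gamma F$. In particular $\#A\ge2$.
\end{itemize}
\end{prop}
\begin{proof}
If $g\neq1$ returns to $(V^-,V^+)$, then $g$ or $g^{-1}$ lies in $\mathcal F$, and (a) follows from the construction of $V^\pm$.

An element $g\in\Gamma\setminus\{1\}$ lies in $\mathcal E\cup\mathcal E^{-1}$, and $g^{-1}\notin\mathcal E$ because $g^{-1}V^+\supset W^+$. So $g\in\mathcal E$ and $\|g\|\ge\log500>6$. From $r_{xy}/4\le|(xy)'(\xi^+)|\le r_xr_y$ we get $\|xy\|\ge\|x\|+\|y\|-\log64$. This gives the estimates in (c), and shows that $A$ generates $\Gamma$.

For $a,a'\in A$, the sets $aV^-$ and $a'V^-$ both contain $W^-$. If $aV^+$ meets $a'V^+$, then $a^{-1}a'\in\Gamma\cup\Gamma^{-1}$ by (a), and so $a=a'$. Hence $y\xi^+$ determines the first letter of $y$, and (b) follows.

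If (d) fails, there is a sequence $(g_i)$ which eventually leaves $F\Gamma F$ for each finite $F$, and we may assume that $g_i^{\pm1}o\to\eta^\pm\in\Lambda$. By minimality of the action on $\Lambda$, choose $f,f'\in G$ with $f\eta^+\in B^+(\rho)$ and $f'^{-1}\eta^-\in B^-(\rho)$. Then $fg_if'$ converges to $f\eta^+$ uniformly on $W^+$, and its inverse converges to $f'^{-1}\eta^-$ uniformly on $W^-$. So $fg_if'\in\Gamma$ for large $i$, a contradiction. Finally, $\#A\ge2$ since $\Lambda$ is infinite.
\end{proof}

For $y=a_1\cdots a_n$ with $a_i\in A$ we write $y_{ij}=a_{i+1}\cdots a_j$. By \eqref{add}, each point $y_{0j}o$ lies within $O(1)$ of the segment $[o,yo]$. By (d), the series $w(G)$ and $w(\Gamma)$ converge for the same parameters.

\subsection{Counting letters along geodesics}\label{s-count}
For $g\in G$ put $\nu(g)=\min\{n(y)\colon y\in\Gamma,\ g\in FyF\}$.

\begin{lemma}\label{count}
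For each $R$ there is $C$ with the following property. Let $y\in\Gamma$, let $z_0,\dots,z_r$ lie in this order on $[o,yo]$, and let $h_i\in G$ satisfy $d(h_io,z_i)\le R$. Then
\[\sum_{i=1}^r\nu(h_{i-1}^{-1}h_i)\le n(y)+Cr.\]
\end{lemma}
\begin{proof}
Fix $i$ and write $h_{i-1}^{-1}h_i=fb_1\cdots b_mf'$ with $f,f'\in F$, $b_j\in A$ and $m=\nu(h_{i-1}^{-1}h_i)$. Put $g_j=h_{i-1}fb_1\cdots b_j$. By \eqref{add}, $g_jo$ is within $O(1)$ of a point of $[z_{i-1},z_i]$ whose distances to the two ends are at least $j-O(1)$ and $m-j-O(1)$. Let $C'$ be large and consider the indices $C'\le j\le m-C'$. The corresponding elements $g_j$ are distinct for distinct pairs $(i,j)$, and
\begin{equation}\label{inside}
\|g_j\|<\|y\|,\qquad\|g_j^{-1}y\|<\|y\|.
\end{equation}
It suffices to show that they are prefixes of $y$.

Since $y\in\mathcal E$, the ray $[o,y\xi^+)$ passes within $O(1)$ of $yo$. So it passes within $O(1)$ of $g_jo$ and then of $g_mo$. Put $u=g_j^{-1}g_m\in\Gamma$. The rays $[o,g_j^{-1}y\xi^+)$ and $[o,u\xi^+)$ both pass within $O(1)$ of $uo$, and therefore
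\[|g_j^{-1}y\xi^+-u\xi^+|\ll e^{-\|u\|}\le e^{-(m-j)}.\]
As $u\xi^+\in B^+(2\rho)$, we get $g_j^{-1}y\xi^+\in W^+$ whenever $m-j$ is large. Using this for $j+1$ gives $g_j^{-1}y\xi^+\in b_{j+1}W^+\subset V^+$. Symmetrically $g_j^{-1}\xi^-\in V^-$. Thus $\xi^-\in gV^-$ and $y\xi^+\in gV^+$ for each $g\in\{1,g_j,y\}$. By Proposition~\ref{monoid}(a), both $g_j$ and $g_j^{-1}y$ lie in $\Gamma\cup\Gamma^{-1}$. By \eqref{add} and \eqref{inside}, both lie in $\Gamma$.
\end{proof}

\section{Markov structures for word length}

In Section~\ref{s-track} we compare paths in $G$ with hyperbolic geodesics. In Section~\ref{s-good} we introduce the monoids $\Gamma_K$, and in Section~\ref{s-types} we represent word length on $\Gamma_K$ as a Birkhoff sum.

\subsection{Tracking of geodesics}\label{s-track}
Let $q_0=1,q_1,\dots,q_m=g$ be a path. Let $\gamma\colon[0,\|g\|]\to\mathbb B$ parametrize $[o,go]$ by arc length, and let $\gamma(u_i)$ be the point of $\gamma$ nearest to $q_io$. Then $|u_i-u_{i-1}|\le L_0$. Since the projection to $\gamma$ contracts exponentially with the distance from $\gamma$, for each $\varepsilon>0$ there is $R(\varepsilon)$ such that
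\begin{equation}\label{proj}
d(q_io,\gamma)>R(\varepsilon)\quad\Longrightarrow\quad|u_i-u_{i-1}|\le\varepsilon.
\end{equation}
Given $0=s_0<\dots<s_n\le\|g\|$ with $s_j-s_{j-1}\ge1$, put $\tau(j)=\min\{i\colon u_i\ge s_j\}$. The function $\tau$ is non-decreasing. For $g=y\in\Gamma$ we take $s_j=\|y_{0j}\|$, unless stated otherwise.

\begin{lemma}\label{track}
For each $L$ there is $R$ such that, if $\tau(j)-\tau(j-1)\le L$, then $d(q_{\tau(i)}o,\gamma(s_i))\le R$ for $i=j-1,j$. In the case $g=y\in\Gamma$ we also have $|q_{\tau(i)}^{-1}y_{0i}|\le R$ for these $i$.
\end{lemma}
\begin{proof}
Between the times $\max\{\tau(j-1)-1,0\}$ and $\tau(j)$, the projection advances by at least $1$ in at most $L+1$ steps. By \eqref{proj}, one of these vertices is within $R(1/(L+2))$ of $\gamma$, so all of them are within $O(1)$ of $\gamma$. Also $s_i\le u_{\tau(i)}\le s_i+L_0$. This proves the first assertion. The second follows from $d(y_{0i}o,\gamma(s_i))=O(1)$ and discreteness.
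\end{proof}

The hypothesis of this lemma fails for at most $m/L$ indices $j$.

\subsection{Good words}\label{s-good}
Let $K\ge1$. A word $y\in\Gamma$ with $n$ letters is {\it forward good} if
\[\#\{1\le i\le j\colon|y_{0i}|>Ki\}\le j/10\quad\text{for all }j\le n.\]
It is {\it backward good} if the same holds with $y_{n-i,n}$ in place of $y_{0i}$. Let $\Gamma_K$ be the set of words with both properties. It increases with $K$.

\begin{lemma}\label{free}
The set $\Gamma_K$ is a free monoid, and $|y|\le Kn(y)$ for $y\in\Gamma_K$.
\end{lemma}
\begin{proof}
For $y\in\Gamma_K$, some $i$ satisfies both $|y_{0i}|\le Ki$ and $|y_{in}|\le K(n-i)$. Hence $|y|\le Kn$. By this and the triangle inequality, $\Gamma_K$ is closed under products. Suppose $xv=x'v'$ with all four words in $\Gamma_K$, and say $x'=xu$ with $u\in\Gamma$. Then $u$ is a suffix of $x'$ and a prefix of $v$, so it is backward and forward good. Hence factorization into irreducible elements of $\Gamma_K$ is unique.
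\end{proof}

Let $A_K$ denote the set of irreducible elements of $\Gamma_K$.

\begin{prop}\label{pliss}
For each $K'\ge1$ there is $C$ such that the set $Z=\{y\in\Gamma\colon|y|\ge K'n(y)-C\}$ has the following properties for all large $K$.
\begin{itemize}
\item[(a)] $A_K\subset Z$.
\item[(b)] Each $y\in\Gamma$ can be written as $y=zxz'$ with $z,z'\in Z$, $x\in\Gamma_K$ and $|y|\ge|z|+|x|+|z'|-C$.
\end{itemize}
\end{prop}
\begin{proof}
Let $y$ have $n\ge1$ letters, and let $q$ be a word geodesic from $1$ to $y$. Call $l\in\{0,\dots,n\}$ a {\it Pliss index} if $|\tau(i)-\tau(l)|\le2K'|i-l|$ for all $i$. Let $R$ be given by Lemma~\ref{track} for $L=20K'$, and let $K\ge2K'+2R$.

If $l$ is a Pliss index, then $|q_{\tau(l)}^{-1}y_{0l}|\le R$. Among the indices $l<i\le l+j$, at most $j/10$ satisfy $\tau(i)-\tau(i-1)>L$. For the others, $|y_{li}|\le2K'(i-l)+2R\le K(i-l)$. So $y_{ln}$ is forward good, and likewise $y_{0l}$ is backward good. Hence the word between two Pliss indices lies in $\Gamma_K$, and an element of $A_K$ has no Pliss index in $(0,n)$.

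Suppose that $u$ is $0$ or a Pliss index, that $v\ge u$ is $n$ or a Pliss index, and that $(u,v)$ contains no Pliss index. We claim that
\begin{equation}\label{riesz}
\tau(v)-\tau(u)\ge K'(v-u-1).
\end{equation}
Each $j\in(u,v)$ has a witness $i$ with $|\tau(i)-\tau(j)|>2K'|i-j|$. If $i>v$, then $v$ is a Pliss index and is itself a witness. The same holds for $u$, so we may take $i\in[u,v]$. Going from left to right, we can cover the indices having a witness $i>j$ by disjoint intervals of the form $[j,i)$. Their number is therefore at most $(\tau(v)-\tau(u))/(2K')$. The same bound holds for the indices having a witness $i<j$, and \eqref{riesz} follows.

Taking $(u,v)=(0,n)$ proves (a), and also (b) if there is no Pliss index. Otherwise, cut $y$ at the first and the last Pliss index to get $y=zxz'$. Then $|z|+|x|+|z'|\le|y|+4R$, and \eqref{riesz} gives $z,z'\in Z$ with $C=K'+4R$.
\end{proof}

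\begin{prop}\label{visible}
For each $K$ there is $R_K\ge1$ such that, for $x,y\in\Gamma_K$, every word geodesic from $x^{-1}$ to $y$ contains a vertex $f$ with $|f|\le R_K$. In particular,
\begin{equation}\label{wadd}
|xy|\ge|x|+|y|-2R_K.
\end{equation}
\end{prop}
\begin{proof}
Let $q$ be such a geodesic. For $-n(x)\le i\le n(y)$ put $v_i=x^{-1}(xy)_{0,n(x)+i}$, so that $v_0=1$. Let $R$ be given by Lemma~\ref{track} for $L=30K$. Call $i$ {\it tame} if $|v_i|\le K|i|$, and {\it visited} if $q$ passes within word distance $R$ of $v_i$. The two extreme indices have both properties, by Lemma~\ref{free}. Choose $i\le0\le j$ with both properties and with $j-i$ minimal. It suffices to bound $M=\max\{-i,j\}$. By symmetry assume that $M=j$, and suppose that $M\ge4R$.

Join $v_i$ to $v_j$ by a subpath of $q$ and two paths of length at most $R$. The total length is at most $2KM+4R\le3KM$. Apply Lemma~\ref{track} to $v_i^{-1}v_j\in\Gamma$. For all but $M/10$ of the indices $l\in(0,j)$, the element $v_l$ is within $R$ of this path. By \eqref{add}, at most $4RL_0$ of these elements are within $R$ of the two connecting paths. At most $M/10$ indices in $(0,j)$ are not tame. By minimality no index in $(0,j)$ is both tame and visited, so $M-1\le M/5+4RL_0$.
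\end{proof}

\subsection{Construction of a Markov shift}\label{s-types}
Fix $K$ so large that $\Gamma_K$ contains two letters of $A$. The {\it type} of $y\in\Gamma_K$ is the function $\theta_y\colon\Gamma_K\to\mathbb Z$ given by $\theta_y(x)=|xy|-|y|$. By Proposition~\ref{visible},
\[\theta_y(x)=\min_{|f|\le R_K}\big(|xf|+|f^{-1}y|-|y|\big).\]
The integers $|f^{-1}y|-|y|$ lie in $[-R_K,R_K]$, so there are only finitely many types. The monoid $\Gamma_K$ acts on them by $a\theta_y=\theta_{ay}$. This is well defined because
\begin{equation}\label{cocycle}
(a\theta)(x)=\theta(xa)-\theta(a).
\end{equation}

Choose $p\ge1$ and a non-empty set $\Theta$ of types with $A_K^p\Theta\subset\Theta$, such that $\#\Theta$ is minimal among all such choices. Replacing $p$ by a multiple, we may assume that $|a|\ge4R_K$ for $a\in A_K^p$. Consider the graph on $\Theta$ which has an edge $(a,\theta)$ from $a\theta$ to $\theta$ for each $a\in A_K^p$ and $\theta\in\Theta$. By minimality it is strongly connected. It is also aperiodic, since a cyclic class is invariant under a power of $A_K^p$.

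Let $X$ be the space of infinite paths $\omega=(a_1,\theta_1)(a_2,\theta_2)\cdots$ in this graph, with left shift $\sigma$. Define
\[\pi(\omega)=\lim_{n\to\infty}a_1\cdots a_n\xi^+,\qquad\varphi(\omega)=-\log|a_1'(\pi(\sigma\omega))|,\qquad\ell(\omega)=\theta_1(a_1).\]
We have $\varphi\ge1$ and $|a_1|/2\le\ell\le|a_1|$. By \eqref{der} and \eqref{contr}, $\varphi$ is H\"older continuous on $1$-cylinders, with uniform constants. By \eqref{contr}, \eqref{wadd} and \eqref{cocycle}, for $y=a_1\cdots a_n$,
\begin{equation}\label{birk}
\sum_{i=0}^{n-1}\varphi(\sigma^i\omega)=\|y\|+O(1),\qquad\sum_{i=0}^{n-1}\ell(\sigma^i\omega)=\theta_n(y)=|y|+O(1).
\end{equation}
Each $y\in A_K^{pn}$ corresponds to exactly $\#\Theta$ cylinders of length $n$.

\section{Building a pressure gap}

In Section~\ref{s-elem} we locate the zero of $P$. In Section~\ref{s-gap} we show that words with few letters have less than full pressure.

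\subsection{Elementary properties of the pressure}\label{s-elem}
H\"older's inequality shows that $P$ is convex, and the definitions give
\begin{equation}\label{slopes}
0\le P(\beta)-\max\{-\alpha_-\beta,-\alpha_+\beta\}\le P(0)\le\log\#S.
\end{equation}

\begin{lemma}\label{bounded}
Let $t\ge P(\beta)$, and assume that $t\ge0$ or that $G$ is convex cocompact. Then $\sup_nw_{\beta,t}(A^n)<\infty$, and hence $\sum_{g\in G}e^{-\nu(g)}w_{\beta,t}(g)<\infty$.
\end{lemma}
\begin{proof}
There is $c\in(0,1)$ such that $w_{\beta,t'}(xy)\ge c\,w_{\beta,t'}(x)w_{\beta,t'}(y)$ for $x,y\in\Gamma$ and $t'\in(t,t+1]$. This follows from \eqref{add}, together with the triangle inequality if $t\ge0$, and with the Morse lemma if $G$ is convex cocompact. Since $\Gamma$ is free,
\[\sum_{j\geq1}\big(c\,w_{\beta,t'}(A^n)\big)^j\le w_{\beta,t'}(\Gamma)<\infty.\]
So $w_{\beta,t'}(A^n)\le1/c$. Now let $t'\searrow t$.
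\end{proof}

\begin{lemma}\label{bowen}
We have $P(\beta)>0$ for $\beta<\delta$, and $P(\delta)=0$. If $G$ is not convex cocompact, then $P=0$ on $[\delta,\infty)$.
\end{lemma}
\begin{proof}
If $P(\beta)\le0$, then Lemma~\ref{bounded} with $t=0$ and the bound $\|y\|\ge n(y)$ give $w_{\beta',0}(\Gamma)<\infty$ for all $\beta'>\beta$. So $\beta\ge\delta$. Clearly $P\le0$ on $(\delta,\infty)$. The rest follows from continuity and \eqref{slopes}.
\end{proof}

\subsection{Words with few letters}\label{s-gap}
Put $I=\mathbb R$ if $G$ is convex cocompact, and $I=(-\infty,\delta)$ otherwise.

\begin{prop}\label{gap}
Let $\beta_0\in I$ and $t_0=P(\beta_0)$. Then $\sum_{y\in\Gamma}e^{-n(y)}w_{\beta,t}(y)<\infty$ for all $(\beta,t)$ in a neighborhood of $(\beta_0,t_0)$.
\end{prop}
\begin{proof}
If $G$ is convex cocompact, fix $\varepsilon\in(0,\alpha_-)$. Otherwise $t_0>0$, and we fix $\varepsilon>0$ with $\beta_0-1+t_0/(2\varepsilon)>\delta$. Put $R=R(\varepsilon)$ and $\tilde w=e^{-\nu}w$. For an integer $M\ge1$ let
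\[E_M=\{g\in G\colon|g|\ge M,\ \|g\|\le2R+L_0(M+1)+\varepsilon|g|\}.\]
In the first case $E_M$ is finite. In the second case, for $|\beta-\beta_0|\le1$ and $t\ge t_0/2$, we have
\[w(g)\ll\exp\big(-(\beta_0-1+t_0/(2\varepsilon))\|g\|\big)\quad\text{on }E_M,\]
and the right-hand side is summable. In both cases $\tilde w(E_M)$ is continuous in $(\beta,t)$ near $(\beta_0,t_0)$.

Let $q_0,\dots,q_m$ be a word geodesic from $1$ to $y\in\Gamma$, and use the notation of Section~\ref{s-track}. Call a time $j$ {\it close} if $u_j=\max_{i\le j}u_i$ and $d(q_jo,\gamma)\le R$. The times $0$ and $m$ are close. Put $j_0=0$, and let $j_i$ be the first close time which is at least $\min\{j_{i-1}+M,m\}$. Stop when $j_r=m$. Then $y=g_1\cdots g_r$ with $g_i=q_{j_{i-1}}^{-1}q_{j_i}$.

By \eqref{proj}, the running maximum of $(u_j)$ increases by at most $\varepsilon$ at a time which is not close. Hence all $g_i$ lie in $E_M$, except that possibly $|g_r|<M$. The points $\gamma(u_{j_i})$ appear in order, so $\sum\|g_i\|$ differs from $\|y\|$ by at most $2Rr$. Also $\sum|g_i|=|y|$. Together with Lemma~\ref{count}, this gives
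\begin{equation}\label{pieces}
e^{-n(y)}w(y)\le\prod_{i=1}^rC_1\tilde w(g_i)
\end{equation}
for $|\beta-\beta_0|\le1$, where $C_1$ does not depend on $M$.

By Lemma~\ref{bounded} we can fix $M$ so that $C_1\tilde w(E_M)<1/2$ at $(\beta_0,t_0)$. By continuity this persists in a neighborhood. Summing \eqref{pieces} over $r$ and $g_1,\dots,g_r$ proves the proposition.
\end{proof}

\begin{prop}\label{full}
For $\beta_0\in I$ there is an open neighborhood $U$ of $(\beta_0,P(\beta_0))$ such that, for all large $K$ and all $(\beta,t)\in U$, we have $w(A_K)<\infty$, and $w(G)<\infty$ if and only if $w(\Gamma_K)<\infty$.
\end{prop}
\begin{proof}
The set $Z$ of Proposition~\ref{pliss} satisfies
\[w_{\beta,t}(Z)\le e^{C/K'}\sum_{y\in\Gamma}e^{-n(y)}w_{\beta,t-1/K'}(y).\]
For large $K'$ this is finite in a neighborhood $U$, by Proposition~\ref{gap}. Proposition~\ref{pliss} gives $w(A_K)\le w(Z)$ and $w(\Gamma)\ll w(Z)^2w(\Gamma_K)$.
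\end{proof}

\section{Thermodynamic formalism and multifractal analysis}

In Section~\ref{s-reg} we prove that $P$ is analytic and strictly convex on $I$. In Section~\ref{s-dim} we estimate the dimension of the level sets, and in Section~\ref{s-freeze} we study the freezing point. Section~\ref{s-proof} combines these results.

\subsection{Regularity of the pressure}\label{s-reg}
By \eqref{birk}, the topological pressure of the potential $-\beta\varphi-t\ell$ on $X$ is
\[Q(\beta,t)=\lim_{n\to\infty}\frac1n\log w_{\beta,t}(A_K^{pn}).\]
The shift $X$ is finitely primitive, and the potential is summable if $w(A_K)<\infty$. In that case $w(\Gamma_K)$ is finite if $Q<0$ and infinite if $Q>0$. We use the following facts on summable locally H\"older potentials \cite[Chapter~2 and Lemma~4.8.8]{MU}.
\begin{itemize}
\item[(T1)] There is a unique invariant Gibbs measure $\mu$, and it is ergodic. The number $e^Q$ is the leading eigenvalue of the transfer operator on bounded H\"older functions. It is simple, and there is a spectral gap.
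\item[(T2)] In the interior of the region of summability, $Q$ is analytic. Its gradient is $-(\int\varphi\,d\mu,\int\ell\,d\mu)$, and its Hessian is the asymptotic covariance matrix of $(\varphi,\ell)$.
\item[(T3)] If, at such a parameter, a linear combination of $\varphi$ and $\ell$ has zero mean and zero asymptotic variance, then its sums over periodic orbits vanish.
\end{itemize}

\begin{prop}\label{analytic}
The function $P$ is analytic on $I$, with $P'<0$ and $P''>0$.
\end{prop}
\begin{proof}
Let $\beta_0\in I$, and choose $U$ and $K$ by Proposition~\ref{full}. Since $Q$ is continuous on $U$, we have $Q(\beta,P(\beta))=0$ near $\beta_0$. By (T2) and the implicit function theorem, $P$ is analytic there, and
\begin{equation}\label{slope}
\alpha:=-P'(\beta)=\frac{\int\varphi\,d\mu}{\int\ell\,d\mu}>0.
\end{equation}
Differentiating again shows that $P''(\beta)\int\ell\,d\mu$ is the asymptotic variance of $\varphi-\alpha\ell$.

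Suppose that this variance is zero. Fix $\theta\in\Theta$, and let $\Delta\subset\Gamma_K$ be the monoid of words read along loops at $\theta$. The sum of $\varphi$ over the periodic orbit of $y\in\Delta$ is the translation length $\lambda(y)$. By (T3) and \eqref{cocycle}, $\lambda=\alpha\theta$ is additive on $\Delta$.

Choose $x,y\in\Delta$ ending in different letters of $A$. Their repelling fixed points differ, by the mirror image of Proposition~\ref{monoid}(b), and lie in $W^-$, while the attracting ones lie in $W^+$. Since $G$ is discrete, $x$ and $y$ have no common fixed point. Identify $\mathbb S$ with $\mathbb R^{N-1}\cup\{\infty\}$ so that $x(v)=cOv$ with $0<c<1$ and $O$ orthogonal, and take derivatives in these coordinates. For $z\in\Delta$, the attracting fixed point $v_j$ of $x^jz$ tends to $0$, and $e^{-\lambda(x^jz)}=c^j|z'(v_j)|$. Additivity gives $|z'(0)|=e^{-\lambda(z)}$. Applying this to $y$ and to $yx^jy$, we get
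\[|y'(c^jO^jv)|=|y'(0)|\quad\text{for all }j\ge0,\quad\text{where }v=y(0)\ne0.\]
Now $|y'|$ is proportional to $|\cdot-u|^{-2}$, where $u=y^{-1}(\infty)\ne\infty$. Hence $c^j|v|^2=2\langle O^jv,u\rangle$. Letting $j\to\infty$ along a sequence with $O^j\to{\rm id}$ gives $\langle v,u\rangle=0$. Then $j=0$ gives $v=0$, a contradiction.
\end{proof}

\subsection{Dimension estimates for level sets}\label{s-dim}

\begin{lemma}\label{upper}
We have $b\le\delta$, and $b(\alpha)\le P^*(-\alpha)/\alpha$ for $\alpha\in[\alpha_-,\alpha_+]\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $\eta>0$ and let $E$ be the set of $g\neq1$ with $|\|g\|/|g|-\alpha|<\eta$. For each $\xi\in\mathscr H(\alpha)$ there is $r\in\mathbb N$ such that $\xi$ lies in the shadow from $o$ of the $r$-ball about $go$ for infinitely many $g\in E$. These shadows have diameter $\ll e^{-\|g\|}$. So $b(\alpha)\le s$ whenever $s>0$ and $\sum_{g\in E}e^{-s\|g\|}<\infty$. This holds for $s>\delta$. It also holds if $t>P(\beta)$, $s>\beta+t/\alpha$ and $\eta$ is small, because then $e^{-s\|g\|}\le w_{\beta,t}(g)$ on $E$.
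\end{proof}

Call a pair $(\alpha,s)\in[0,\infty)^2$ {\it attainable} if for each $\eta>0$ there is $K$ such that, for arbitrarily large $T$, at least $e^{(s-\eta)T}$ elements $y\in\Gamma_K$ satisfy
\begin{equation}\label{attain}
\big|\|y\|/T-1\big|\le\eta\quad\text{and}\quad\big|\|y\|/|y|-\alpha\big|\le\eta.
\end{equation}
The attainable pairs form a closed set.

\begin{lemma}\label{moran}
If $(\alpha,s)$ is attainable, then $\mathscr H(\alpha)\ne\emptyset$ and $b(\alpha)\ge s$.
\end{lemma}
\begin{proof}
For $\eta=1/(j+1)$ choose $K_j$, $T_j$ and a set $\Omega_j\subset\Gamma_{K_j}$ as in the definition, with $K_j$ and $T_j$ increasing and $T_j\ge jR_{K_j}$. Since $n(y)\le2T_j$ on $\Omega_j$, after passing to subsets we may assume that $n(\cdot)$ is constant on each $\Omega_j$ and that $\log\#\Omega_j\ge(s-o(1))T_j$. Choose a non-decreasing sequence $j(m)\to\infty$ so slowly that
\[T_{j(m)}+\max\{|h|\colon\|h\|\le3T_{j(m)}\}=o(m).\]
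For any choice of $y_m\in\Omega_{j(m)}$, put $Y_m=y_1\cdots y_m$ and $\xi=\lim Y_m\xi^+$. By \eqref{add} and \eqref{wadd},
\[\|Y_m\|\sim\sum_{i\le m}\|y_i\|\sim t_m:=\sum_{i\le m}T_{j(i)},\qquad|Y_m|\sim\sum_{i\le m}|y_i|.\]
So $\|Y_m\|/|Y_m|\to\alpha$. By \eqref{add}, $(Y_m)$ tends conically to $\xi$. In any other sequence tending conically to $\xi$, each late term $g$ satisfies $\|Y_m^{-1}g\|\le3T_{j(m)}$, where $m$ is minimal with $\|Y_m\|\ge\|g\|$. Then $\|g\|\sim\|Y_m\|$ and $|g|\sim|Y_m|$. Hence $\xi\in\mathscr H(\alpha)$.

Now choose the $y_m$ independently and uniformly. For fixed $m$, the possible sets $Y_mV^+$ are pairwise disjoint, and $\xi\in Y_mV^+$. So the law of $\xi$ gives each of them mass at most $e^{-(s-o(1))t_m}$. By \eqref{der}, the ball in $\mathbb S$ of radius $\rho e^{-\|Y_{m+1}\|}/4$ about $\xi$ lies in $Y_{m+1}W^+\subset Y_mV^+$. Since $t_{m+1}\sim t_m$, the lower local dimension at $\xi$ is at least $s$. The mass distribution principle gives $b(\alpha)\ge s$.
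\end{proof}

\begin{lemma}\label{typical}
If $\beta\in I$ and $\alpha=-P'(\beta)$, then $(\alpha,\beta+P(\beta)/\alpha)$ is attainable.
\end{lemma}
\begin{proof}
Let $\mu$ be the Gibbs measure at $(\beta,P(\beta))$, and put $T=n\int\varphi\,d\mu$. By Birkhoff's theorem, \eqref{birk} and \eqref{slope}, half of the mass of $\mu$ is carried by $n$-cylinders whose words satisfy $\|y\|=T+o(T)$ and $|y|=T/\alpha+o(T)$. Each of these has mass comparable to $w(y)=\exp(-(\beta+P(\beta)/\alpha+o(1))T)$.
\end{proof}

\begin{lemma}\label{pad}
If $\alpha_-=0$, $(\alpha,s)$ is attainable and $0<\alpha'<\alpha$, then $(\alpha',s)$ is attainable.
\end{lemma}
\begin{proof}
Fix $a\in A$ and let $K\ge16|a|$. Since $\alpha_-=0$ and $G=F\Gamma F$, there is $v\in\Gamma$ with $|v|\ge K+8R_K$ and $\|v\|\le|v|/(5K)$. Put $M=\lceil2|v|/K\rceil$ and $z=a^Mva^M$. The inequality $|z_{0i}|\le Ki$ can fail only for $M<i<M+n(v)$, and $n(v)\le\|v\|\le M/10$. The same holds for suffixes, so $z\in\Gamma_K$. Moreover,
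\[|z|-2R_K\ge|v|-2M|a|-2R_K\ge|v|/4,\qquad\|z\|\le(1+6\|a\|)|v|/K.\]
Let $y\in\Gamma_K$ satisfy \eqref{attain} with $\eta$ small, so that $|y|<T/\alpha'$. Let $j$ be minimal with $|yz^j|\ge T/\alpha'$. By \eqref{wadd}, $j\le1+4T/(\alpha'|v|)$. Hence $|yz^j|\le T/\alpha'+|z|$ and
\[\|y\|\le\|yz^j\|\le\|y\|+\|z\|+\frac{4(1+6\|a\|)}{\alpha'K}\,T.\]
The map $y\mapsto yz^j$ is at most $O(T)$-to-one. Taking $\eta$ small, then $K$ large, and then $T$ large proves the lemma.
\end{proof}

\subsection{Behavior at the freezing point}\label{s-freeze}

\begin{prop}\label{null}
If $e^{-\delta T}\#\{g\colon\|g\|\le T\}\to0$, then $b(\alpha)<\delta$ for all $\alpha>0$.
\end{prop}
\begin{proof}
For $T\in\mathbb N$ we count the $g$ with $T\le\|g\|<T+1$ and $\|g\|\ge\alpha|g|/2$. Apply Lemma~\ref{track} to a word geodesic, with $s_j=j$ and $L=8/\alpha$. For at least $T/2$ integers $j\in[1,T]$, the point $\gamma(j)$ is within $R$ of $Go$. Fix an integer $M$ such that $\#\{h\colon\|h\|\le u+2R\}\le e^{\delta u}/16$ for $u\ge M$. Some residue class modulo $M$ contains $r\ge T/(2M)$ of these integers, say $j_1<\dots<j_r$. There are at most $M2^{T/M+1}$ possibilities for this set. Cutting $g$ at orbit points near the $\gamma(j_i)$, we see that each set arises from $\ll16^{-r}e^{\delta T}$ elements $g$. The total is $\ll2^{-T/M}e^{\delta T}$. The covering in the proof of Lemma~\ref{upper} gives $b(\alpha)<\delta$.
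\end{proof}

In the rest of this subsection $G$ is geometrically finite with cusps. We recall the standard description of such groups \cite{Bow,DOP,Flo,Tuk}. We have $\kappa=2\delta-k>0$ and $\|g\|\ge2\log|g|-O(1)$. There is a finite union $H$ of free abelian parabolic subgroups with the following properties.
\begin{itemize}
\item[(G1)] $\|h\|=2\log(1+|h|)+O(1)$ on $H$, and $\#\{h\in H\colon|h|\le m\}\asymp m^k$.
\item[(G2)] For each $R$, the points of $[o,ho]$, $h\in H$, which are within $R$ of $Go$ are within $O(1)$ of $o$ or $ho$.
\item[(G3)] There are $R_0$ and a finite set $F_0$ such that, if a subsegment of some $[o,go]$ has its ends within $R_0$ of $h_1o$ and $h_2o$, and no interior point within $R_0$ of $Go$, then $h_1^{-1}h_2\in F_0HF_0$.
\end{itemize}
For $0<t<1/2$, let $\psi(t)$ be $t^\kappa$, $t\log(1/t)$ or $t$, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. Write $\Psi_t(E)=\sum_{g\in E}e^{-\delta\|g\|}\min\{1,t|g|\}$. By (G1), $\Psi_t(H)\asymp\psi(t)$.

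\begin{lemma}\label{tail}
We have $\Psi_t(A)\asymp\psi(t)$, and $w_{\beta,0}(A)<\infty$ for some $\beta<\delta$.
\end{lemma}
\begin{proof}
Write $h\in H$ as $fyf'$ with $f,f'\in F$ and $y\in\Gamma$. By (G2), each point $fy_{0j}o$ is within $O(1)$ of $o$ or $ho$. So there is a finite set $F_1$ such that $H\subset F_1AF_1$, and $\Psi_t(A)\gg\psi(t)$.

For the upper bound, cut $[o,ao]$, $a\in A$, as follows. From each cut point advance a distance $M$, and continue to the first point within $R_0$ of $Go$, stopping if $ao$ is reached. By (G3) this gives $a=g_1\cdots g_r$, where all $g_i$ lie in $E=F_MHF_M$ for a finite set $F_M$. For $i<r$ they lie in $E'=\{g\in E\colon\|g\|\ge M-2R_0\}$. By Lemma~\ref{count}, the bound \eqref{pieces} holds for $w_{\beta,0}$ and $|\beta-\delta|\le1$, again with $C_1$ independent of $M$.

By Lemma~\ref{bounded} we can fix $M$ with $C_1\tilde w_{\delta,0}(E')<1/2$. Since $w_{\beta,0}(E)<\infty$ for $\beta>k/2$, this inequality persists for some $\beta<\delta$, and then $w_{\beta,0}(A)<\infty$. Finally, $\min\{1,t|a|\}\le\sum_i\min\{1,t|g_i|\}$ gives $\Psi_t(A)\ll\sum_rr2^{-r}\Psi_t(E)\ll\psi(t)$.
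\end{proof}

The next proof passes from tails to pressure by a perturbation argument of the kind used in \cite{Sar}.

\begin{prop}\label{order}
For small $s>0$ and $t=P(\delta-s)$ we have $s\asymp\psi(t)$. If $\kappa<1$, then $|P^{(m)}(\delta-s)|\ll s^{1/\kappa-m}$ for each $m\ge1$.
\end{prop}
\begin{proof}
Let $(q_i)$ be a word geodesic from $x^{-1}$ to $y$, where $x,y\in\Gamma\setminus\{1\}$. Let $J=|q_{i_0}|$ be the minimum of the $|q_i|$. Then $|q_i|\ge\max\{J,|i-i_0|-J\}$, and
\[1\le|x^{-1}o-yo|\ll\sum_ie^{-\|q_i\|}\ll\sum_i(1+|q_i|)^{-2}\ll\frac1{1+J}.\]
So Proposition~\ref{visible} holds on all of $\Gamma$, and we may carry out Section~\ref{s-types} with $\Gamma$ and $A$ in place of $\Gamma_K$ and $A_K$. Both lengths are almost additive on $\Gamma$, so Lemma~\ref{tail} also holds for $A^p$. In particular, $Q(\beta,P(\beta))=0$ for $\beta\le\delta$ near $\delta$.

Let $\mathcal L_{\beta,t}$ be the transfer operator, for complex $(\beta,t)$ near $(\delta,0)$ with ${\rm Re}\,t\ge0$. It is holomorphic where ${\rm Re}\,t>0$. Since $\ell$ is constant on $1$-cylinders and $|e^{-t\ell}-1|\le2\min\{1,|t|\ell\}$, Lemma~\ref{tail} gives
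\[\|\mathcal L_{\beta,t}-\mathcal L_{\delta,0}\|\ll|\beta-\delta|+\psi(|t|).\]
By (T1) and perturbation of a simple eigenvalue, $Q$ extends to these parameters, holomorphically where ${\rm Re}\,t>0$, and $|Q|\ll|\beta-\delta|+\psi(|t|)$. If $\mu$ is the Gibbs measure at $(\delta,0)$, the first-order expansion of the eigenvalue is
\[e^{Q(\delta-s,t)}=\int e^{s\varphi-t\ell}d\mu+O\big((s+\psi(t))^2\big).\]
For $t=P(\delta-s)$ this reads
\[\int(e^{s\varphi}-1)e^{-t\ell}d\mu=\int(1-e^{-t\ell})\,d\mu+O\big((s+\psi(t))^2\big).\]
By Lemma~\ref{tail} and the Gibbs property, the two integrals are comparable to $s$ and $\psi(t)$ respectively. Hence $s\asymp\psi(t)$.

Let $\kappa<1$, so that $t\asymp s^{1/\kappa}$. Cauchy's estimates on the polydisc with radii $s$ and $t/2$ give $|\partial_\beta^i\partial_t^jQ|\ll s^{1-i}t^{-j}$ at $(\delta-s,t)$. By convexity, $|P'(\delta-s)|\le P(\delta-2s)/s\ll t/s$. Since $|\partial_\beta Q|\ge1$ by (T2), it follows that $|\partial_tQ|\gg s/t$. Differentiating $Q(\beta,P(\beta))=0$ a total of $m$ times expresses $\partial_tQ\cdot P^{(m)}$ as a linear combination of terms
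\[\partial_\beta^i\partial_t^jQ\cdot P^{(m_1)}\cdots P^{(m_j)},\qquad i+m_1+\dots+m_j=m,\quad 1\le m_l<m.\]
By induction each term is $O(s^{1-m})$. So $|P^{(m)}|\ll ts^{-m}$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{s-proof}
By Proposition~\ref{analytic} and \eqref{slopes}, $-P'$ is a decreasing analytic diffeomorphism from $I$ onto an open interval $J$. Here $J=(\alpha_-,\alpha_+)\ni\alpha_G$ if $G$ is convex cocompact, and $J=(\alpha_G,\alpha_+)$ otherwise. In the first case $P(\beta)+\alpha_-\beta$ is non-negative and strictly decreasing, so $\beta_+=\infty$. In the second case $\beta_+=\delta$ by Lemma~\ref{bowen}. This proves (b).

Clearly $\mathscr H(\alpha)=\emptyset$ outside $[\alpha_-,\alpha_+]$. Let $\beta(\cdot)$ be the inverse of $-P'$. Lemmas~\ref{upper}, \ref{moran} and~\ref{typical} show that for $\alpha\in J$,
\begin{equation}\label{formula}
b(\alpha)=\frac{P^*(-\alpha)}\alpha=\beta(\alpha)+\frac{P(\beta(\alpha))}\alpha,\qquad\text{and so}\quad b'(\alpha)=-\frac{P(\beta(\alpha))}{\alpha^2}.
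\end{equation}
With Lemma~\ref{bowen} and \eqref{slopes}, this gives the analyticity, the monotonicity and the limits of $b'$ stated in (a).

On $[\alpha_-,\alpha_+]$ the function $P^*(-\alpha)$ is finite, concave and upper semicontinuous, hence continuous. Since the attainable pairs form a closed set, $\mathscr H(\alpha)\ne\emptyset$ and $b(\alpha)=P^*(-\alpha)/\alpha$ also at the non-zero endpoints of $J$. This proves (a) for convex cocompact groups. For the other groups, $\beta(\alpha)\le b(\alpha)\le\delta$ on $J$, so $b(\alpha)\to\delta$ as $\alpha\searrow\alpha_G$, and $(\alpha_G,\delta)$ is attainable. By Lemma~\ref{pad} and closedness, $(\alpha,\delta)$ is attainable for all $\alpha\in[0,\alpha_G]$. Since $P^*(-\alpha)\le\alpha\delta$, Lemmas~\ref{upper} and~\ref{moran} complete the proof of (a).

The asymptotics in (c) follow from Proposition~\ref{order}. They show that $\alpha_G=0$ exactly when $\kappa\le1$. If $m\kappa<1$, the first $m$ derivatives of $P$ tend to $0$ at $\delta$, so $P$ is $C^m$. Conversely, if $P$ is $C^m$, then $P(\delta-s)=o(s^m)$ because $P$ vanishes on $[\delta,\infty)$. For $m\ge2$ this forces $m\kappa<1$.

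The first assertion of (d) follows from Proposition~\ref{null} and $b(\alpha_G)=\delta$. If $N=3$ and $G$ is geometrically infinite, then $\delta=2$ by tameness \cite{Agol,CG} and Canary's theorem \cite{Canary}. Since $G$ has infinite covolume, the decay of matrix coefficients \cite{HM} gives $\#\{g\colon\|g\|\le T\}=o(e^{2T})$. \qed

\appendix
\section{Fuchsian groups}

Let $G$ be Fuchsian, let $D$ be a convex locally finite fundamental domain with $o$ in its interior, and let $S$ be its set of side-pairings \cite{Bea}. The domain has {\it even corners} if $G\partial D$ is a union of complete geodesics.

\subsection{Cutting sequences}
An oriented geodesic $\gamma$ through the interior of $D$, with positive endpoint $\gamma^+\in\Lambda_c$, crosses successive tiles $D,h_1D,h_2D,\dots$. At vertices it is deformed to the right. Let $\mathscr H_{\rm cut}(\alpha)$ be the set of endpoints $\gamma^+$ of such geodesics with $\|h_n\|/n\to\alpha$. This is the level set of \cite{JT}.

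\begin{prop}\label{cutting}
If $D$ has even corners, then $\mathscr H_{\rm cut}(\alpha)=\mathscr H(\alpha)$ for all $\alpha\ge0$. If $G$ is cocompact and $D$ does not have even corners, then $\dim_{\rm H}\mathscr H_{\rm cut}(\alpha)=1>P^*(-\alpha)/\alpha$ for some $\alpha>0$.
\end{prop}
\begin{proof}
Let $D$ have even corners. Each step of a path in $G$ crosses one complete geodesic of $G\partial D$, and $\gamma$ crosses each of these at most once. So $|h_n|=n$. By local finiteness, a sequence tending conically to $\gamma^+$ stays within bounded word distance of $\{h_n\}$. Hence $\mathscr H_{\rm cut}(\alpha)\subset\mathscr H(\alpha)$.

Conversely, let $\gamma^+\in\mathscr H(\alpha)$. Outside small cusp neighborhoods, the positive half of $\gamma$ stays within bounded distance of $Go$. So there are indices $n_1<n_2<\cdots$ such that $(h_{n_i})$ tends conically to $\gamma^+$, and in between $\gamma$ winds around a single cusp. Then $\|h_{n_i}\|/n_i\to\alpha$, and
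\[\|h_{n_i}^{-1}h_n\|\le2\log(1+n-n_i)+O(1)\quad\text{for }n_i\le n\le n_{i+1}.\]
If $\alpha=0$, this gives $\|h_n\|/n\to0$. If $\alpha>0$, it gives $n_{i+1}\sim n_i$, and again $\|h_n\|/n\to\alpha$.

Now let $G$ be cocompact and suppose that $D$ does not have even corners. At some vertex $v$ there is an edge whose prolongation beyond $v$ is not an edge. Rotating a geodesic through $v$ past this edge changes the number of edges on one side by one. So some geodesic through $v$, containing no edge at $v$, has more of these edges on one side than on the other. Nearby geodesics which pass on the first side have a cutting word that is not shortest.

By ergodicity of the geodesic flow, for Liouville-almost every $\gamma$ this word occurs with positive frequency, and $\|h_n\|/n$ tends to a constant $\alpha>0$. By Kingman's theorem, $\|h_n\|/|h_n|$ tends almost surely to a constant $\alpha'$, and then $\alpha'>\alpha$. As $b(\alpha')=1$, we have $\alpha'=\alpha_G$. So $\mathscr H_{\rm cut}(\alpha)$ has full measure. On the other hand $P^*(-\alpha)<\alpha$, because $P(1)=0$ and $P'(1)\ne-\alpha$.
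\end{proof}

\subsection{Failure of concavity}
Non-concave Lyapunov spectra of interval maps were found by Iommi and Kiwi \cite{IK}. The same phenomenon occurs for closed surfaces.

\begin{prop}\label{concave}
For each genus $\mathsf g\ge2$ there is $\varepsilon>0$ with the following property. If $G$ uniformizes a closed surface of genus $\mathsf g$ with a non-separating simple closed geodesic of length less than $\varepsilon$, then $b$ is not concave on $[\alpha_-,\alpha_+]$, for any choice of $D$.
\end{prop}
\begin{proof}
Suppose that $b$ is concave, and put $\alpha=(\alpha_G+\alpha_+)/2$. Since $b(\alpha_G)=1$,
\[\frac12\le b(\alpha)\le\frac{P(0)}\alpha\le\frac{2\log\#S}{\alpha_+}.\]
Euler's formula gives $\#S\le12\mathsf g-6$, so $\alpha_+\le4\log(12\mathsf g-6)$. Some $s\in S$ has non-zero algebraic intersection number with the short geodesic. By the collar lemma, its translation length tends to infinity as $\varepsilon\to0$. Since $\alpha_+$ is at least this translation length, we get a contradiction for small $\varepsilon$.
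\end{proof}

\begin{thebibliography}{99}
\bibitem{Agol} I. Agol, Tameness of hyperbolic 3-manifolds, arXiv:math/0405568.
\bibitem{Bea} A. F. Beardon, {\it The geometry of discrete groups}, Springer, 1983.
\bibitem{BJ} C. J. Bishop and P. W. Jones, Hausdorff dimension and Kleinian groups, Acta Math. 179 (1997).
\bibitem{Bow} B. H. Bowditch, Geometrical finiteness for hyperbolic groups, J. Funct. Anal. 113 (1993).
\bibitem{CG} D. Calegari and D. Gabai, Shrinkwrapping and the taming of hyperbolic 3-manifolds, J. Amer. Math. Soc. 19 (2006).
\bibitem{Canary} R. D. Canary, On the Laplacian and the geometry of hyperbolic 3-manifolds, J. Differential Geom. 36 (1992).
\bibitem{Cannon} J. W. Cannon, The combinatorial structure of cocompact discrete hyperbolic groups, Geom. Dedicata 16 (1984).
\bibitem{CT1} S. Cantrell and R. Tanaka, The Manhattan curve, ergodic theory of topological flows and rigidity, arXiv:2104.13451.
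\bibitem{CT2} S. Cantrell and R. Tanaka, Invariant measures of the topological flow and measures at infinity on hyperbolic groups, arXiv:2206.02282.
\bibitem{Cli} V. Climenhaga, Specification and towers in shift spaces, Comm. Math. Phys. 364 (2018).
\bibitem{DOP} F. Dal'Bo, J.-P. Otal and M. Peign\'e, S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis, Israel J. Math. 118 (2000).
\bibitem{DY} L. Ding and W. Yang, Growth gaps and exponential genericity in acylindrically hyperbolic groups, arXiv:2607.25578.
\bibitem{Flo} W. J. Floyd, Group completions and limit sets of Kleinian groups, Invent. Math. 57 (1980).
\bibitem{HM} R. E. Howe and C. C. Moore, Asymptotic properties of unitary representations, J. Funct. Anal. 32 (1979).
\bibitem{IK} G. Iommi and J. Kiwi, The Lyapunov spectrum is not always concave, J. Stat. Phys. 135 (2009).
\bibitem{JT} J. Jaerisch and H. Takahasi, Multifractal analysis of homological growth rates for hyperbolic surfaces, arXiv:2204.08907.
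\bibitem{KS} M. Kesseb\"ohmer and B. O. Stratmann, A multifractal formalism for growth rates and applications to geometrically finite Kleinian groups, Ergodic Theory Dynam. Systems 24 (2004).
\bibitem{KOZ} D. M. Kim, H. Oh and A. Zimmer, Strict concavity of the growth indicator function for relatively Anosov groups, arXiv:2607.13760.
\bibitem{MU} R. D. Mauldin and M. Urba\'nski, {\it Graph directed Markov systems}, Cambridge University Press, 2003.
\bibitem{Pli} V. A. Pliss, On a conjecture of Smale, Differ. Uravn. 8 (1972).
\bibitem{RW} E. Reyes and T. Wang, Regularity of Manhattan manifolds and exact dimensionality for relatively Anosov groups, arXiv:2607.13730.
\bibitem{Riv} J. Rivera-Letelier, A connecting lemma for rational maps satisfying a no-growth condition, Ergodic Theory Dynam. Systems 27 (2007).
\bibitem{Sar} O. Sarig, Continuous phase transitions for dynamical systems, Comm. Math. Phys. 267 (2006).
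\bibitem{Tuk} P. Tukia, On isomorphisms of geometrically finite M\"obius groups, Publ. Math. IH\'ES 61 (1985).
\bibitem{Yang} W. Yang, Statistically convex-cocompact actions of groups with contracting elements, arXiv:1612.03648.
\end{thebibliography}

\end{document}
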